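\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fct}[thm]{Fact}
\numberwithin{equation}{thm}
\renewcommand{\proofname}{\upshape\bfseries Proof}

\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\Cy}{\operatorname{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\FlatCot}{\mathsf{FlatCot}}
\newcommand{\GFlat}{\mathsf{GFlat}}
\newcommand{\Gor}{\mathsf{Gor}}
\newcommand{\RGor}{\mathsf{RGor}}
\newcommand{\St}{\mathsf{St}}
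\newcommand{\KFtac}{\mathsf{K}_{\textnormal{F-tac}}}
\newcommand{\Kpac}{\mathsf{K}_{\textnormal{pac}}}
\newcommand{\KUtac}{\mathsf{K}^{\textnormal{R}}_{\sfU\textnormal{-tac}}}
\newcommand{\Ftac}{\textnormal{\bfseries F}-totally acyclic}
\newcommand{\lra}{\longrightarrow}

\title[Cotorsion Gorenstein flat modules]{Cotorsion Gorenstein flat
  modules by approximation of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Christensen, Estrada, and Thompson showed that the cotorsion
  Gorenstein flat modules over a coherent ring are the cycles in
  totally acyclic complexes of flat-cotorsion modules, and that their
  stable category is the homotopy category of such complexes. We give
  a short proof of this theorem and of the equivalence in abelian
  categories on which it rests. The proof approximates the cycles of a
  complex rather than the complex itself. Beyond classical algebra it
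  only uses that every module has a special cotorsion preenvelope.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $A$ be an associative ring. Taking cycles identifies the homotopy
category of totally acyclic complexes of projective $A$-modules with
the stable category of Gorenstein projective modules; the observation
goes back to Buchweitz \cite{Buc}. Christensen, Estrada, and Thompson
\cite{CET} established the flat counterpart: For a right coherent ring
$A$, the cotorsion Gorenstein flat modules are exactly the cycles in
totally acyclic complexes of flat-cotorsion modules. They form a
Frobenius category, and there are triangulated equivalences
\begin{equation*}
  \St(\Cot(A)\cap\GFlat(A)) \;\simeq\; \KFtac(\FlatCot(A))
  \;\simeq\; \frac{\KFtac(\Flat(A))}{\Kpac(\Flat(A))}\:.
\end{equation*}
The aim of this note is a simpler proof; see Theorems~\ref{thm:main}
and \ref{thm:verdier}.

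The central problem is this: A cotorsion module $M$ is a cycle in an
\Ftac\ complex $F$ of flat modules, and one has to make the terms of
$F$ cotorsion without changing $M$. In \cite{CET} the complex $F$ is
approximated by way of Gillespie's flat cotorsion pair in the category
of complexes \cite{Gil04}. That enlarges $M$, and the excess must then
be split off the new complex. Alternatively, one can resolve $M$ term
by term, once it is known that the Gorenstein flat modules form the
left half of a complete hereditary cotorsion pair whose core is the
flat-cotorsion modules. For these facts see Enochs, Jenda, and
L\'opez-Ramos \cite{EJL}, Gillespie \cite{Gil17a}, and \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}; for later generalizations and
analogues of the theorem see \cite{CEL,EMP,Gil26}.

We choose instead a cotorsion approximation of each cycle module of
$F$, independently of the others, and fill in the terms between them.
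The module $M$ serves as its own approximation, so there is nothing to
split off. This step, Lemma~\ref{lem:approx}, works over any ring and
yields the second equivalence above as well. It requires neither a
cotorsion pair of complexes nor any closure property of Gorenstein
flat modules.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
Section~\ref{sec:abelian} treats the part of the theorem that holds in
any abelian category. A single lemma on extending homotopies shows
that the cycle functor is fully faithful, and a mapping cone then
shows that Gorenstein objects are closed under extensions; no inverse
functor or adjunction has to be constructed. In Section~\ref{sec:cot}
we prove the theorem of Bazzoni, Cort\'es Izurdiaga, and Estrada
\cite{BCE} on cycles in acyclic complexes of cotorsion modules, which
is quoted in \cite{CET}, directly from Lazard's theorem. The pieces
are assembled in Section~\ref{sec:flat}. The only non-classical result
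we take for granted is the module-theoretic Fact~\ref{fct:BEE}, which
also underlies the earlier proofs.

The individual devices have precedents. Lemma~\ref{lem:extend} is a
form of the comparison theorem for resolutions. The diagram in
Lemma~\ref{lem:approx} is the horseshoe lemma for cotorsion pairs, see
Akinci and Alizade \cite{AA}; approximations of acyclic complexes have
been built from short exact sequences by Yang and Liu \cite{YL} and by
Hosseini and Zaghian \cite[sec.~3]{HZ}. What we exploit is that the
approximations of the cycles can be prescribed. The sources of the
argument in Section~\ref{sec:cot} are given there.

\section{Gorenstein objects in an abelian category}
\label{sec:abelian}

\noindent
In this section $\sfA$ is an abelian category and $\sfU$ is a full
additive subcategory that is closed under isomorphisms and direct
summands. Set
\begin{equation*}
  \sfU^\perp=\{N\in\sfA \mid \Ext^1_\sfA(U,N)=0
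  \text{ for all } U\in\sfU\}
  \qquad\text{and}\qquad \sfW=\sfU\cap\sfU^\perp\:.
\end{equation*}
Complexes are indexed homologically. For an acyclic complex $T$ we
write the differential $\partial_1$ as the composite of the
epimorphism $\pi\colon T_1\to\Cy_0(T)$ and the inclusion
$\iota\colon\Cy_0(T)\to T_0$; for a second complex $T'$ these maps are
denoted $\pi'$ and $\iota'$. The terminology that follows is from
\cite[defs.~1.1 and 2.1]{CET}.

\begin{dfn}
  An acyclic complex $T$ with terms in $\sfU$ and cycles in
  $\sfU^\perp$ is \emph{right $\sfU$-totally acyclic} if
  $\hom_\sfA(T,W)$ is acyclic for all $W\in\sfW$. The cycles in such
  complexes are the \emph{right $\sfU$-Gorenstein} objects. The
  homotopy category of these complexes is denoted $\KUtac(\sfW)$, and
  the full subcategory of these objects is denoted $\RGor_\sfU(\sfA)$.
  If $\sfU=\sfW$ holds, then ``right'' is dropped and one writes
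  $\Gor_\sfW(\sfA)$.
\end{dfn}

\begin{rmk}
  \label{rmk:tac}
  For an acyclic complex $T$ with terms in $\sfU^\perp$ and an object
  $U\in\sfU$, the exact sequences
  $0\to\Cy_i(T)\to T_i\to\Cy_{i-1}(T)\to0$ yield
  \begin{equation}
    \label{eq:ext}
    \Ext^1_\sfA(U,\Cy_i(T))\cong \operatorname{H}_{i-1}(\hom_\sfA(U,T))\:.
  \end{equation}
  Since $\sfU^\perp$ is closed under extensions, it follows that $T$
  is right $\sfU$-totally acyclic if and only if its terms are in
  $\sfW$ and the complexes $T$, $\hom_\sfA(U,T)$, and $\hom_\sfA(T,W)$
  are acyclic for all $U\in\sfU$ and $W\in\sfW$. These conditions are
  preserved by shifts and degreewise split extensions, and hence by
  mapping cones. They hold for the complex $0\to W\xrightarrow{=}W\to0$,
  so $\sfW$ is contained in $\RGor_\sfU(\sfA)$. Finally, acyclicity of
  $\hom_\sfA(W,T)$ and $\hom_\sfA(T,W)$ shows that for $W\in\sfW$,
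  \begin{equation}
    \label{eq:factor}
    \begin{gathered}
      \text{every morphism $W\to\Cy_0(T)$ factors through $\pi$, and}\\
      \text{every morphism $\Cy_0(T)\to W$ factors through $\iota$.}
    \end{gathered}
  \end{equation}
\end{rmk}

\begin{lem}
  \label{lem:extend}
  Let $\phi\colon T\to T'$ be a morphism of right $\sfU$-totally
  acyclic complexes. Morphisms $\sigma_n\colon T_n\to T'_{n+1}$ and
  $\sigma_{n-1}\colon T_{n-1}\to T'_n$ that satisfy
  \begin{equation*}
    \phi_i=\partial\sigma_i+\sigma_{i-1}\partial
  \end{equation*}
  for $i=n$ are part of a family $(\sigma_i)_{i\in\mathbb{Z}}$ that
  satisfies this equation for all $i$.
\end{lem}

\begin{proof}
  The equation in degree $i$ implies
  \begin{equation*}
    \partial(\phi_{i+1}-\sigma_i\partial)
    =(\phi_i-\partial\sigma_i)\partial=0
    \quad\text{and}\quad
    (\phi_{i-1}-\partial\sigma_{i-1})\partial
    =\partial(\phi_i-\sigma_{i-1}\partial)=0\:.
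  \end{equation*}
  Acyclicity of $\hom_\sfA(T_{i+1},T')$ thus provides a morphism
  $\sigma_{i+1}$ that solves the equation in degree $i+1$, and
  acyclicity of $\hom_\sfA(T,T'_{i-1})$ provides a morphism
  $\sigma_{i-2}$ that solves it in degree $i-1$. Proceed upwards and
  downwards from $n$.
\end{proof}

\begin{prp}
  \label{prp:ff}
  Let $T$ and $T'$ be right $\sfU$-totally acyclic complexes.
  \begin{enumerate}
  \item[(a)] Every morphism $f\colon\Cy_0(T)\to\Cy_0(T')$ is
    $\Cy_0(\phi)$ for some $\phi\colon T\to T'$.
  \item[(b)] A morphism $\phi\colon T\to T'$ is null-homotopic if and
    only if $\Cy_0(\phi)$ factors through an object in $\sfW$.
  \end{enumerate}
\end{prp}

\begin{proof}
  (a): By \eqref{eq:factor} there are morphisms $\phi_1$ and $\phi_0$
  with $\pi'\phi_1=f\pi$ and $\phi_0\iota=\iota'f$; they satisfy
  $\partial\phi_1=\phi_0\partial$. A morphism of complexes $T\to T'$
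  is the same as a null-homotopy of the zero morphism $T\to\Sigma T'$,
  so Lemma~\ref{lem:extend} extends $\phi_1$ and $\phi_0$ to the
  desired morphism.

  (b): If $\sigma$ is a null-homotopy of $\phi$, then
  $\Cy_0(\phi)=\pi'\sigma_0\iota$ factors through $T_0\in\sfW$.
  Conversely, if $\Cy_0(\phi)$ factors through an object in $\sfW$,
  then \eqref{eq:factor} yields a morphism
  $\sigma_0\colon T_0\to T'_1$ with $\Cy_0(\phi)=\pi'\sigma_0\iota$.
  Now $(\phi_0-\partial\sigma_0)\partial=0$ holds, and as
  $\hom_\sfA(T,T'_0)$ is acyclic one has
  $\phi_0-\partial\sigma_0=\sigma_{-1}\partial$ for some
  $\sigma_{-1}$. Apply Lemma~\ref{lem:extend}.
\end{proof}

The next result is \cite[thms.~2.11 and 3.8]{CET}. The stable category
of a Frobenius category $\mathsf{F}$ is denoted $\St(\mathsf{F})$.

\begin{thm}
  \label{thm:abelian}
  The subcategory $\RGor_\sfU(\sfA)$ is closed under extensions. It is
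  a Frobenius category whose projective-injective objects are those in
  $\sfW$, and
  \begin{equation*}
    \Cy_0\colon\KUtac(\sfW)\lra\St(\RGor_\sfU(\sfA))
  \end{equation*}
  is a triangulated equivalence.
\end{thm}

\begin{proof}
  Let $T$ and $T'$ be right $\sfU$-totally acyclic complexes and
  \begin{equation*}
    0\lra\Cy_0(T')\lra M\lra\Cy_{-1}(T)\lra0
  \end{equation*}
  an exact sequence. As $\Ext^1_\sfA(T_0,\Cy_0(T'))=0$ holds, it is
  the pushout of
  \begin{equation*}
    \tag{$\ast$}
    0\lra\Cy_0(T)\xrightarrow{\ \iota\ }T_0\lra\Cy_{-1}(T)\lra0
  \end{equation*}
  along a morphism $f\colon\Cy_0(T)\to\Cy_0(T')$. Write
  $f=\Cy_0(\phi)$, see Proposition~\ref{prp:ff}(a), and let $C$ be the
  mapping cone of $\phi$; it is right $\sfU$-totally acyclic. The
  object $\Cy_0(C)$ is the cokernel of the differential
  $T'_2\oplus T_1\to T'_1\oplus T_0$. Dividing first by the image of
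  $T'_2$, one sees that it is the cokernel of
  \begin{equation*}
    (\pi'\phi_1,-\partial)=(f,-\iota)\pi\colon\
    T_1\lra\Cy_0(T')\oplus T_0\:.
  \end{equation*}
  Since $\pi$ is an epimorphism, this cokernel is the pushout $M$.
  Thus $\RGor_\sfU(\sfA)$ is closed under extensions and hence an
  exact category.

  For $W\in\sfW$ one has $\Ext^1_\sfA(W,\Cy_{-1}(T))=0$ by definition,
  and $\Ext^1_\sfA(\Cy_{-1}(T),W)=0$ follows from $(\ast)$,
  \eqref{eq:factor}, and $\Ext^1_\sfA(T_0,W)=0$. So objects in $\sfW$
  are projective and injective in $\RGor_\sfU(\sfA)$. By $(\ast)$ and
  its shifts, every object in this category is an admissible subobject
  and an admissible quotient of objects in $\sfW$. Hence there are
  enough projectives and injectives, and each of them is a summand of
  an object in $\sfW$ and so belongs to $\sfW$.

  The functor $\Cy_0$ is essentially surjective by definition, and it
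  is well-defined, full, and faithful by Proposition~\ref{prp:ff}. It
  is triangulated because it is induced by an exact functor of
  Frobenius categories that preserves projective-injective objects;
  see Happel \cite[sec.~I.2]{Hap}. Indeed, $\KUtac(\sfW)$ is the
  stable category of right $\sfU$-totally acyclic complexes with the
  degreewise split exact structure; $\Cy_0$ is exact on acyclic
  complexes, and by Proposition~\ref{prp:ff}(b) it maps contractible
  ones to $\sfW$.
\end{proof}

\begin{rmk}
  A quasi-inverse of $\Cy_0$ is automatically triangulated and both
  left and right adjoint to $\Cy_0$, so the equivalence is biadjoint
  as asserted in \cite{CET}. The statements \emph{ibid.}\ about left
  Gorenstein objects are Theorem~\ref{thm:abelian} for the opposite
  category of $\sfA$.
\end{rmk}

\section{Acyclic complexes of cotorsion modules}
\label{sec:cot}

\noindent
From here on $A$ is a ring; $A$-modules are left modules, and
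$A^\circ$-modules are right modules. The flat modules form the
subcategory $\Flat(A)$, which is closed under extensions, kernels of
surjections, and direct limits. Modules in $\Cot(A)=\Flat(A)^\perp$
are called \emph{cotorsion}, and modules in
$\FlatCot(A)=\Flat(A)\cap\Cot(A)$ are called \emph{flat-cotorsion}.

The next theorem is due to Bazzoni, Cort\'es Izurdiaga, and Estrada
\cite{BCE}. The idea of filtering the kernel in the standard
presentation of a direct limit is taken from
\v{S}\v{t}ov\'{\i}\v{c}ek \cite[prop.~5.3]{Sto} and Gillespie
\cite{Gil17b}, and step (2) below is a version of Eklof's lemma. One
induction takes the place of the usual reduction from directed to
well-ordered systems.

\begin{thm}
  \label{thm:cycles}
  Let $T$ be an acyclic complex of cotorsion $A$-modules. The complex
  $\Hom_A(F,T)$ is acyclic for every flat module $F$; equivalently,
  the cycles in $T$ are cotorsion.
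\end{thm}

\begin{proof}
  The two claims are equivalent by \eqref{eq:ext}. Call a module $F$
  \emph{good} if it is flat and $\Hom_A(F,T)$ is acyclic. Projective
  modules are good, and there are two ways to get new good modules.

  (1) \emph{If two modules in a short exact sequence of flat modules
    are good, then so is the third.} Indeed, $\Hom_A(-,T)$ turns the
  sequence into an exact sequence of complexes, as the modules $T_n$
  are cotorsion.

  (2) \emph{Let $\lambda$ be a limit ordinal and
    $(N_\beta)_{\beta\le\lambda}$ an ascending chain of modules with
    flat quotients $N_{\beta+1}/N_\beta$ and with unions at limit
    ordinals. If $N_\beta$ is good for every $\beta<\lambda$, then
    $N_\lambda$ is good.} Given $f\colon N_\lambda\to T_n$ with
  $\partial f=0$, we construct maps $g_\beta\colon N_\beta\to T_{n+1}$,
  each extending the previous ones, with
  $\partial g_\beta=f|_{N_\beta}$. A map $g_0$ exists as $N_0$ is
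  good, and at limit ordinals one takes the union. As $T_{n+1}$ is
  cotorsion, $g_\beta$ extends to a map
  $g\colon N_{\beta+1}\to T_{n+1}$. The cycle
  $f|_{N_{\beta+1}}-\partial g$ vanishes on $N_\beta$, and
  $N_{\beta+1}/N_\beta$ is good by (1), so this cycle is $\partial h$
  for a map $h$ that vanishes on $N_\beta$. Set $g_{\beta+1}=g+h$.
  In the end one has $f=\partial g_\lambda$.

  Now let $F$ be flat. By Lazard's theorem \cite[thm.~4.34]{Lam} it is
  the colimit of a system of free modules $L_i$ over a directed set
  $I$. Set $L=\bigoplus_{i\in I}L_i$ and let $K$ be the kernel of
  $L\to F$; by (1) it suffices to show that $K$ is good. The kernel
  $K_i$ of the split surjection $\bigoplus_{j\le i}L_j\to L_i$ is a
  direct summand of $L$, and $K$ is the directed union of the modules
  $K_i$. For finite subsets $s\subseteq I$ choose, by recursion on
  $|s|$, an upper bound $m(s)\in I$ for the elements of $s$ and the
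  elements $m(t)$ with $t\subsetneq s$. For $X\subseteq I$ consider
  the directed union
  \begin{equation*}
    K(X)=\bigcup_{s\subseteq X\text{ finite}}K_{m(s)}\:.
  \end{equation*}
  The module $L/K(X)$ is a direct limit of projective modules and
  hence flat. It follows that $K(X)$ is flat, and so is $K(Y)/K(X)$
  for $X\subseteq Y$.

  Enumerate $I$ as $\{i_\beta\mid\beta<\kappa\}$ and set
  $I_\alpha=\{i_\beta\mid\beta<\alpha\}$. We show by induction on
  $\alpha\le\kappa$ that $K(I_\alpha\cup s)$ is good for \emph{all}
  finite subsets $s\subseteq I$. For $\alpha=0$ this module is
  $K_{m(s)}$, which is projective. The successor step is the identity
  $I_{\alpha+1}\cup s=I_\alpha\cup(s\cup\{i_\alpha\})$. For a limit
  ordinal $\alpha$, apply (2) to the chain
  $(K(I_\beta\cup s))_{\beta\le\alpha}$. In particular, $K=K(I_\kappa)$
  is good.
\end{proof}

\section{Cotorsion Gorenstein flat modules and their stable category}
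\label{sec:flat}

\noindent
An acyclic complex $F$ of flat $A$-modules is \emph{\Ftac} if
$N\otimes_AF$ is acyclic for all injective $A^\circ$-modules $N$. The
cycles in such complexes are the \emph{Gorenstein flat} modules; they
form the subcategory $\GFlat(A)$. The complex $F$ is
\emph{pure-acyclic} if $N\otimes_AF$ is acyclic for all
$A^\circ$-modules $N$, which happens if and only if its cycles are
flat. We write $\KFtac(-)$ and $\Kpac(-)$ for the homotopy categories
of \Ftac\ and pure-acyclic complexes with terms in a given
subcategory.

We use the following theorem of Bican, El Bashir, and Enochs
\cite{BEE}, which builds on work of Eklof and Trlifaj \cite{ET}.

\begin{fct}
  \label{fct:BEE}
  For every $A$-module $M$ there is an exact sequence
  $0\to M\to C\to Q\to0$ with $C$ cotorsion and $Q$ flat.
\end{fct}

\begin{lem}
  \label{lem:approx}
  Let $F$ be an \Ftac\ complex of flat $A$-modules. There is an \Ftac\
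  complex $T$ of flat-cotorsion modules and a morphism $F\to T$ with
  pure-acyclic mapping cone, such that $\Cy_i(F)\to\Cy_i(T)$ is an
  isomorphism whenever $\Cy_i(F)$ is cotorsion.
\end{lem}

\begin{proof}
  Set $Z_i=\Cy_i(F)$. For each $i$ choose an exact sequence
  $0\to Z_i\to C_i\to Q_i\to0$ as in \ref{fct:BEE}, with $Q_i=0$ if
  $Z_i$ is cotorsion. Syzygies of flat modules are flat, so
  $\Ext^2_A(Q_{i-1},C_i)=0$ holds, and the map
  \begin{equation*}
    \Ext^1_A(C_{i-1},C_i)\lra\Ext^1_A(Z_{i-1},C_i)
  \end{equation*}
  is surjective. The pushout of $0\to Z_i\to F_i\to Z_{i-1}\to0$ along
  $Z_i\to C_i$ is, therefore, the pullback of an extension of
  $C_{i-1}$ by $C_i$. That is, there is a commutative diagram with
  exact rows
  \begin{equation*}
    \xymatrix@R=1.4pc{
      0\ar[r] & Z_i\ar[r]\ar[d] & F_i\ar[r]\ar[d]
      & Z_{i-1}\ar[r]\ar[d] & 0\\
      0\ar[r] & C_i\ar[r] & T_i\ar[r] & C_{i-1}\ar[r] & 0
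    }
  \end{equation*}
  whose outer vertical maps are the chosen ones. By the Snake Lemma,
  $F_i\to T_i$ is injective and its cokernel $P_i$ fits in an exact
  sequence $0\to Q_i\to P_i\to Q_{i-1}\to0$. Thus $P_i$ and $T_i$ are
  flat, and $T_i$ is cotorsion by the bottom row.

  Splicing the diagrams gives an exact sequence $0\to F\to T\to P\to0$
  of acyclic complexes of flat modules with $\Cy_i(T)=C_i$ and
  $\Cy_i(P)=Q_i$. The complex $P$ is pure-acyclic, so
  $N\otimes_AF\to N\otimes_AT$ is a quasi-isomorphism for every
  $A^\circ$-module $N$. Hence $T$ is \Ftac, and the cone of $F\to T$
  is pure-acyclic.
\end{proof}

Coherence enters only through the next result, which is
\cite[thm.~4.4]{CET}. The duality argument in its proof is the one
used there and by Xu \cite[lem.~3.2.3]{Xu}. Write
$(-)^+=\Hom_\mathbb{Z}(-,\mathbb{Q}/\mathbb{Z})$ and recall three
classical facts: The dual $F^+$ of a flat module is injective
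\cite[thm.~4.9]{Lam}; the canonical map $M\to M^{++}$ is a pure
embedding \cite[prop.~5.3.9]{EJ}; and if $A$ is right coherent, then
the dual $N^+$ of an injective $A^\circ$-module is flat
\cite[thm.~1]{CS}.

\begin{prp}
  \label{prp:tac}
  If $A$ is right coherent, then the following three classes of
  complexes coincide.
  \begin{enumerate}
  \item[$(i)$] The $\FlatCot(A)$-totally acyclic complexes.
  \item[$(ii)$] The \Ftac\ complexes of flat-cotorsion modules.
  \item[$(iii)$] The right $\Flat(A)$-totally acyclic complexes.
  \end{enumerate}
\end{prp}

\begin{proof}
  All three classes consist of acyclic complexes of flat-cotorsion
  modules; let $T$ be such a complex. By Remark~\ref{rmk:tac} and
  Theorem~\ref{thm:cycles}, membership in either of the classes $(i)$
  and $(iii)$ means that $\Hom_A(T,W)$ is acyclic for every
  flat-cotorsion module $W$. By the isomorphism
  $\Hom_A(T,N^+)\cong(N\otimes_AT)^+$, membership in $(ii)$ means that
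  $\Hom_A(T,N^+)$ is acyclic for every injective $A^\circ$-module $N$.

  These conditions are equivalent. Each such module $N^+$ is flat, and
  it is cotorsion as $\Ext^1_A(F,N^+)\cong\Tor_1^A(N,F)^+$ vanishes
  for flat $F$. Conversely, if $W$ is flat-cotorsion, then $N=W^+$ is
  injective. The pure embedding of $W$ into the flat module $N^+$ has
  flat cokernel and hence splits, so $W$ is a summand of $N^+$.
\end{proof}

We can now prove \cite[thm.~5.2 and cor.~5.3]{CET}.

\begin{thm}
  \label{thm:main}
  Over any ring $A$, the cotorsion Gorenstein flat modules are the
  cycles in \Ftac\ complexes of flat-cotorsion modules. If $A$ is
  right coherent, then one has
  \begin{equation*}
    \Cot(A)\cap\GFlat(A)=\Gor_{\FlatCot}(A)=\RGor_{\Flat}(A)\:.
  \end{equation*}
  In that case this category is Frobenius, its projective-injective
  objects are the flat-cotorsion modules, and there is a triangulated
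  equivalence
  \begin{equation*}
    \Cy_0\colon\KFtac(\FlatCot(A))\lra\St(\Cot(A)\cap\GFlat(A))\:.
  \end{equation*}
\end{thm}

\begin{proof}
  A cycle in an \Ftac\ complex of flat-cotorsion modules is Gorenstein
  flat by definition and cotorsion by Theorem~\ref{thm:cycles}. The
  converse is Lemma~\ref{lem:approx}. For a right coherent ring,
  Proposition~\ref{prp:tac} now gives the equalities, and the
  remaining claims are Theorem~\ref{thm:abelian} with $\sfU=\Flat(A)$.
\end{proof}

Lemma~\ref{lem:approx} also suffices for \cite[thm.~5.6]{CET}. We use
a standard criterion \cite[prop.~10.2.7]{KS}, whose relevance is
pointed out in \cite{CET}: Let $\mathsf{S}$ and $\mathsf{N}$ be full
triangulated subcategories of a triangulated category $\mathsf{K}$. If
every object in $\mathsf{K}$ has a morphism to an object in
$\mathsf{S}$ with cone in $\mathsf{N}$, then the canonical functor
$\mathsf{S}/(\mathsf{S}\cap\mathsf{N})\to\mathsf{K}/\mathsf{N}$ is an
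equivalence.

\begin{thm}
  \label{thm:verdier}
  Over any ring $A$, the canonical functor
  \begin{equation*}
    \KFtac(\FlatCot(A))\lra\frac{\KFtac(\Flat(A))}{\Kpac(\Flat(A))}
  \end{equation*}
  is a triangulated equivalence. If $A$ is right coherent, then both
  categories are triangulated equivalent to $\St(\Cot(A)\cap\GFlat(A))$.
\end{thm}

\begin{proof}
  The criterion applies by Lemma~\ref{lem:approx}, so it remains to
  see that a pure-acyclic complex $T$ of flat-cotorsion modules is
  contractible. Its cycles are flat, and they are cotorsion by
  Theorem~\ref{thm:cycles}, so all the sequences
  $0\to\Cy_i(T)\to T_i\to\Cy_{i-1}(T)\to0$ split. The last assertion
  follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
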